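\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Conclusion}[equation]{Conclusion}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\Pa}{\mathcal{P}\mathrm{a}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\faith}{\mathrm{faith}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oneb}{\mathbf{1}_{b}}
\newcommand{\onet}{\mathbf{1}_{t}}
\newcommand{\co}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[Temperley--Lieb monoids over arbitrary fields]
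{Representation gap and faithfulness of Temperley--Lieb monoids over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov, Sitaraman and Tubbenhauer showed that suitably truncated Temperley--Lieb monoids have no small representations in characteristic zero. We determine the representation gap and the smallest dimension of a faithful representation exactly, over every field and for every truncation that keeps at least three through strands.

In characteristic $p$ the exponential rate drops from $2$ to $2\cos(\pi/3p)$. The lowest rate is $\sqrt{3}$, and it occurs in characteristic two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to compute, over every field, how small the representations of the truncated Temperley--Lieb monoids can be.

\subsection{Small representations and linear attacks}

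Many protocols built on a monoid can be attacked by linear algebra once the monoid has a small representation \cite{MR}. Khovanov, Sitaraman and Tubbenhauer \cite{KST} measure the resistance of a finite monoid $\mS$ by two numbers. There are two trivial representations of $\mS$: on $\onet$ every element acts as $1$, while on $\oneb$ the units act as $1$ and all other elements as $0$.
\begin{itemize}
\item The \emph{representation gap} $\gap_{\K}(\mS)$ is the least dimension of a representation over $\K$ that is not a direct sum of trivial ones.
\item The \emph{faithfulness} $\faith_{\K}(\mS)$ is the least dimension of a representation over $\K$ on which distinct elements act differently.
\end{itemize}
A subscript $\ast$ means the minimum over all fields. This is the relevant quantity, since the attacker chooses the field.

The main example in \cite{KST} is the monoid $\TL_{n}^{\leq k}$, consisting of the identity and the crossingless matchings on $n$ strands with at most $k$ through strands. In characteristic zero and for $k\leq2\sqrt{n}$, the main theorem in \cite[Section 4.5]{KST} gives lower bounds of order $2^{n}n^{-5/2}$ for the gap and $2^{n}n^{-3/2}$ for the faithfulness. A smaller bound for the gap is given there for $k\leq n-\sqrt{n}$.

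\subsection{Earlier work}

The closest later result is due to Stewart and Tubbenhauer \cite{ST}. For a particular truncation they obtain the order $2^{n}n^{-3/2}$ of the gap (in our normalization), and they also work with its exact value. We therefore claim no novelty for the gap in characteristic zero with $k$ of order $\sqrt{n}$. Related diagram monoids are treated in \cite{Ar,FST,Li}. We know of no earlier determination of the gap of $\TL_{n}^{\leq k}$ in positive characteristic.

The faithfulness is called the effective dimension in \cite{MS}. The smallest faithful actions of diagram monoids on sets were found in \cite{CEM}. East, Johnson and Kambites \cite{EJK} construct faithful representations of $\TL_{n}$ of Fibonacci dimension over idempotent semirings, and they ask for the minimal dimensions of faithful linear representations of diagram monoids. We answer this for $\TL_{n}$ over fields.

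\begin{Remark}
The dimensions of the simple Temperley--Lieb representations are known \cite{An,Sp}. In positive characteristic they depend on $p$-adic digits and are far from unimodal; see \cite{CEOT} for related fractal behavior. The difficulty is to locate their minimum. For this we use generating functions in Chebyshev polynomials, an idea due to Erdmann \cite{Er} in the setting of symmetric groups.
\end{Remark}

\subsection{Results}

Let $n\geq6$ and $3\leq k\leq n-2$ with $k\equiv n\bmod2$. The case $k=n-2$ is $\TL_{n}$ itself. Put
\[
\sigma_{l}=\sigma_{l}(n)=\frac{l+1}{n+1}\binom{n+1}{(n-l)/2}.
\]
Let $Ca(j)$ be the $j$th Catalan number, and let $c_{p}(j)$ count the Dyck paths with $2j$ steps and height at most $3p-2$. The following table summarizes what we prove about $\TL_{n}^{\leq k}$. The $\Theta$-estimates are uniform in $k$, and the faithfulness is exact.
\[
\renewcommand{\arraystretch}{1.4}
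\begin{array}{c||c|c}
\text{Field}&\text{Representation gap}&\text{Faithfulness}\\
\hline\hline
\text{characteristic }0&\Theta\big(\min\{2^{n}n^{-3/2},\sigma_{k}\}\big)&Ca(\lceil\frac{n}{2}\rceil)+Ca(\lfloor\frac{n}{2}\rfloor+1)\\
\hline
\text{characteristic }p>2&\Theta\big(\min\{(2\cos\frac{\pi}{3p})^{n},\sigma_{k}\}\big)&c_{p}(\lceil\frac{n}{2}\rceil)+c_{p}(\lfloor\frac{n}{2}\rfloor+1)\\
\hline
\text{characteristic }2\text{, and }\ast&\Theta\big(\min\{3^{n/2},\sigma_{k}\}\big)&3^{(n-1)/2}\ (n\text{ odd}),\ \ 2\cdot3^{n/2-1}\ (n\text{ even})
\end{array}
\]
The exact gap is given in Theorem~\ref{T:Exact}: for all $n$, $k$ and $\K$ it is the least of at most fifteen explicit numbers. For large $n$ and in the ranges of Theorem~\ref{T:Growth} a single one remains. For example,
\[
\gap_{\ast}(\TL_{n}^{\leq k})=\tfrac{1}{2}\big(3^{\lceil n/2\rceil-1}-1\big)\qquad\text{for }3\leq k\leq0.52n\text{ and }n\text{ large}.
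\]
The faithfulness is computed in Theorem~\ref{T:Faith}. Section~\ref{S:Partition} deduces the field-independent gap of truncated partition monoids.

\subsection{Questions left aside}

We do not treat the Motzkin, Brauer and rook-Brauer monoids, whose exact gaps in positive characteristic would be interesting to know. We also make no claim about the security of any particular protocol.

\section{Simple representations}

\subsection{The basics}

We refer to \cite{GL} and \cite[Section 4]{KST} for the facts in this subsection.

\begin{Notation}
Until Section~\ref{S:Partition}, $n$ and $k$ are as in the introduction and $\mS=\TL_{n}^{\leq k}$. Let $\epsilon\in\{0,1\}$ be the parity of $n$ and put $m=4-\epsilon$, so that $m\leq k$. The field $\K$ has characteristic $p$, with $p=\infty$ standing for characteristic zero.
\end{Notation}

A diagram $i\to j$ is a crossingless matching with $i$ bottom and $j$ top points. The product $\alpha\beta$ puts $\alpha$ on top of $\beta$ and discards circles, and $\alpha^{\ast}$ is the vertical flip of $\alpha$. The usual generators are denoted by $u_{i}$. For $l\leq n$ with $l\equiv n\bmod 2$, let $\iota_{l}\colon l\to n$ be $\id_{l}$ followed on the right by unnested cups. Then $\iota_{l}^{\ast}\iota_{l}=\id_{l}$, and $e_{l}=\iota_{l}\iota_{l}^{\ast}$ is an idempotent with $e_{l}\TL_{n}e_{l}\cong\TL_{l}$.

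The cell representation $\Delta_{l}$ has the diagrams $l\to n$ without caps as a basis, and its dimension is $\sigma_{l}$. It carries the form that sends $(\alpha,\beta)$ to the coefficient of $\id_{l}$ in $\alpha^{\ast}\beta$. The quotient $L_{l}$ by the radical is simple, and we write $d_{l}=\dim L_{l}$. The space $e_{j}L_{l}$ is zero for $j<l$, and for $j\geq l$ it is the simple $\TL_{j}$-representation with index $l$.

The simple $\mS$-representations are $\oneb$, $L_{\epsilon}=\onet$, and the $L_{l}$ with $2\leq l\leq k$ and $l\equiv n\bmod2$. We call these $l$ the \emph{labels}.

\subsection{Walks and positivity}

Let $[j]$ and $T_{j}$ be the polynomials in $x$ with $[j]=\sin(j\theta)/\sin\theta$ and $T_{j}=2\cos(j\theta)$ for $x=2\cos\theta$. We use freely that
\[
[A+j]-[A-j]=T_{A}[j],\qquad[2A]=T_{A}[A],\qquad[Aj]=[A]\cdot[j](T_{A}).
\]
Rational functions of $x$ are expanded in $z=1/x$. We write $\co{f}{j}$ for the coefficient of $z^{j}$, and $f\succeq g$ if $\co{f}{j}\geq\co{g}{j}$ for all $j$. Walks have steps $\pm1$. Cramer's rule for the adjacency matrix of a path gives, for $1\leq i\leq j<A$,
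\begin{equation}\label{E:Walks}
\frac{[i][A-j]}{[A]}=\sum_{t\geq0}\#\big\{\text{walks of length $t$ from $i$ to $j$ in }\{1,\dots,A-1\}\big\}\,z^{t+1}.
\end{equation}
In particular, $[j]/[A]\succeq z^{A-j}$ for $1\leq j\leq A$, and $[A-j]/[A]$ increases with $A$ for fixed $j$.

\subsection{Dimensions}

For a prime $p$ put $p^{(0)}=1$ and $p^{(i)}=3p^{i-1}$ for $i\geq1$. Write $v=\sum_{i=0}^{j}a_{i}p^{(i)}$ with $0\leq a_{i}<p^{(i+1)}/p^{(i)}$ and $a_{j}\neq0$. By \cite[Theorem 8.4]{Sp}, the multiplicity of $L_{v-1}$ in $\Delta_{v'-1}$ is one if $v'$ lies in
\[
\mathrm{supp}(v)=\{a_{j}p^{(j)}\pm a_{j-1}p^{(j-1)}\pm\dots\pm a_{0}\},
\]
and zero otherwise. The multiplicities in characteristic zero are those for any prime with $3p>n+1$. When computing dimensions, we read $p=\infty$ as such a prime.

Put $F_{0}=1$ and
\[
F_{v}=\prod_{i}\frac{[p^{(i+1)}-a_{i}p^{(i)}]}{[p^{(i+1)}]}.
\]
The following is the analog for our situation of the formula in \cite{Er}.

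\begin{Proposition}\label{P:Dim}
We have $d_{v-1}=\co{F_{v}}{n+1}$.
\end{Proposition}

\begin{proof}
Let $\chi_{v}=\sum_{v'\in\mathrm{supp}(v)}[v']$, which is monic of degree $v-1$. From $x^{n}=\sum_{v}\sigma_{v-1}[v]$ we get $x^{n}=\sum_{v}d_{v-1}\chi_{v}$. So we must show that $F_{v}(X)$ is the coefficient of $\chi_{v}(x)$ in $(X-x)^{-1}=\sum_{n}x^{n}X^{-n-1}$.

We use induction on $v$, allowing any $\ell\geq2$ in place of $3$. A dash indicates the case $\ell=p$. Put $\tau_{0}=1$ and $\tau_{a}=T_{a}$ for $a>0$. Then $\chi_{a}=[a]$ for $0<a<\ell$, and for $0\leq a<\ell$ and $b\geq1$ we have
\[
\chi_{\ell b+a}=[\ell]\,\tau_{a}\,\chi'_{b}(T_{\ell}),\qquad F_{\ell b+a}=F_{a}\,F'_{b}(T_{\ell}).
\]
Telescoping with the three-term recursion gives
\[
\sum_{a=1}^{\ell-1}[\ell-a](X)\,[a](x)=\frac{[\ell](X)-[\ell](x)}{X-x},\qquad
\sum_{a=0}^{\ell-1}[\ell-a](X)\,\tau_{a}(x)=\frac{T_{\ell}(X)-T_{\ell}(x)}{X-x}.
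\]
Since $F_{a}=[\ell-a]/[\ell]$, it follows that
\[
\frac{1}{X-x}=\sum_{a=1}^{\ell-1}F_{a}(X)\,[a](x)+\frac{[\ell](x)\sum_{a=0}^{\ell-1}F_{a}(X)\,\tau_{a}(x)}{T_{\ell}(X)-T_{\ell}(x)}.
\]
Now expand $(T_{\ell}(X)-T_{\ell}(x))^{-1}$ in the $\chi'_{b}(T_{\ell}(x))$, and apply the induction hypothesis to $b<\ell b+a$.
\end{proof}

The next bound does not depend on the field.

\begin{Lemma}\label{L:Universal}
We have $F_{v}\succeq1/[v+1]$, and $\sigma_{l}-\sigma_{l+2}\leq d_{l}\leq\sigma_{l}$.
\end{Lemma}

\begin{proof}
Write $v=a_{j}p^{(j)}+r$ with $a_{j}$ the leading digit. Since $p^{(j+1)}\geq v+1$, \eqref{E:Walks} and induction give
\[
F_{v}=\frac{[p^{(j+1)}-a_{j}p^{(j)}]}{[p^{(j+1)}]}F_{r}\succeq\frac{[r+1]}{[v+1]}\cdot\frac{1}{[r+1]}.
\]
So $d_{v-1}$ is at least the number of walks of length $n$ from $1$ to $v$ in $\{1,\dots,v\}$. There are $\sigma_{v-1}$ such walks in the positive integers. Those that visit $v+1$ inject into the walks ending at $v+2$, by reflection after the last visit.
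\end{proof}

\begin{Example}
The identities $F_{1}+F_{5}=[3p-1]/[3p]$, $F_{2}+F_{4}=[3p-2]/[3p]$ and $F_{1}+F_{3}+F_{5}=x[3p-2]/[3p]$, together with \eqref{E:Walks}, give
\begin{equation}\label{E:Small}
1+d_{m}=c_{p}(\lceil n/2\rceil),\qquad1+d_{2}+d_{4}=c_{p}(n/2+1)\quad\text{for even }n.
\end{equation}
Here $c_{\infty}=Ca$. For $p=2$ we have $F_{4}=1/((x^{2}-1)(x^{2}-3))$, so $c_{2}(j)=(3^{j-1}+1)/2$.
\end{Example}

\section{Representation gap}

\subsection{Trivial extensions}

There are exactly two diagrams $\epsilon\to m$. Let $\omega$ be their difference and put $\Omega=\iota_{m}\omega\iota_{\epsilon}^{\ast}\in\K\mS$. Let $R\subset\Delta_{\epsilon}$ be the span of all differences of diagrams $\epsilon\to n$.

\begin{Lemma}\label{L:Generate}
The $\mS$-representation $R$ is generated by $\iota_{m}\omega$. Hence, if $\Omega$ acts as zero on a representation, then all $\alpha\iota_{\epsilon}^{\ast}$ with $\alpha\colon\epsilon\to n$ act by the same operator.
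\end{Lemma}

\begin{proof}
Call two diagrams $\epsilon\to j$ equivalent if they are joined by a chain of pairs with differences $\pm\gamma\omega$, for diagrams $\gamma\colon m\to j$. Stacking a diagram on top preserves equivalence. We show by induction on $j\geq m$ that there is only one class, the case $j=m$ being clear.

Let $j>m$, so $j\geq5$. By induction, the diagrams with a cup at $(i,i+1)$ lie in one class $Z_{i}$, and every diagram has such a cup. If $|i-i'|\geq2$, then some diagram has both cups, so $Z_{i}=Z_{i'}$. As $j\geq5$, all $Z_{i}$ agree. Finally, for $j=n$ we have $\gamma\omega=(\gamma\iota_{m}^{\ast})\iota_{m}\omega$ with $\gamma\iota_{m}^{\ast}\in\mS$.
\end{proof}

\begin{Lemma}\label{L:Twice}
Let $M$ be an $\mS$-representation. If $\Omega M\neq0$ or $\Omega^{\ast}M\neq0$, then $L_{m}$ is a composition factor of $M$. If both hold, then it occurs at least twice.
\end{Lemma}

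\begin{proof}
View $\Omega$ and $\Omega^{\ast}$ as elements of $\K\TL_{m}$ acting on $W=e_{m}M$. The multiplicity of $L_{m}$ in $M$ is that of $\oneb$ in $W$. There is only one diagram $\epsilon\to m-2$, and only one $\epsilon\to\epsilon$. Hence $u_{i}\Omega=0=\Omega^{\ast}u_{i}$ for all generators of $\TL_{m}$, and $\Omega^{\ast}\Omega=0$. So $\Omega W\subset\ker\Omega^{\ast}\subset W$ are subrepresentations, and both $\Omega W$ and $W/\ker\Omega^{\ast}$ are sums of copies of $\oneb$.
\end{proof}

This gives a short proof of a reduction from \cite[Section 4.5]{KST}.

\begin{Proposition}\label{P:Min}
The gap of $\mS$ is the minimum of $d_{l}$ over all labels $l$.
\end{Proposition}

\begin{proof}
Suppose that all composition factors of $M$ are trivial. The idempotent $e_{k}-e_{\epsilon}$ kills each of them, so it kills $M$. Every nonunit has the form $\gamma e_{k}\gamma'$ with $\gamma,\gamma'\in\mS$. It therefore acts as $\gamma e_{\epsilon}\gamma'=(\alpha\iota_{\epsilon}^{\ast})(\iota_{\epsilon}\beta^{\ast})$ for some $\alpha,\beta\colon\epsilon\to n$. By Lemma~\ref{L:Twice}, both $\Omega$ and $\Omega^{\ast}$ kill $M$. By Lemma~\ref{L:Generate} and its flip, all nonunits then act as the idempotent $e_{\epsilon}$. Thus $M$ is a direct sum of trivial representations.
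\end{proof}

\begin{Remark}
The assumption $k\geq3$ cannot be dropped. For $k\leq2$ all nonunits kill $R$. The quotient of $\Delta_{\epsilon}$ by a hyperplane of $R$ is then a two-dimensional representation that is not a sum of trivial ones.
\end{Remark}

\subsection{Comparison within a segment}

\begin{Notation}
Put $P=3p$, $N=n+1$, $D(v)=\co{F_{v}}{N}$ and $w=1/T_{P}=[P]/[2P]\succeq0$. Write $v=Pb+r$ with $0\leq r<P$, and $r=3a+s$ with $0\leq s<3$. We say that $v$, and also $l=v-1$, lies in \emph{segment} $b$. With $G_{b}=F_{Pb}$ we have
\[
F_{v}=G_{b}F_{r},\qquad F_{r}=\frac{[P-3a]}{[P]}\cdot\frac{[3-s]}{[3]}\succeq0.
\]
\end{Notation}

\begin{Lemma}\label{L:G}
The series $G_{b}/w^{b}$ is a power series in $w$ with constant term $1$ and nonnegative coefficients. Moreover, $G_{b+2}\preceq G_{b}\sum_{j\geq1}4^{j-1}w^{2j}$.
\end{Lemma}

\begin{proof}
Let $A=p^{i}$ be the largest power of $p$ dividing $b+1$. The last $i$ digits of $b$ in base $p$ equal $p-1$, and the next one is some $c\leq p-2$. With $B=(p-c-1)A$, the product formula gives
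\[
\frac{G_{b+1}}{G_{b}}=\frac{[A][B]}{[A+B]}(T_{P}).
\]
By \eqref{E:Walks}, the right side counts closed walks in an interval, in the variable $w$. Its coefficients therefore lie between those of $w$ and those of $\sum_{j}\binom{2j}{j}w^{2j+1}=w(1-4w^{2})^{-1/2}$. Both claims follow.
\end{proof}

\begin{Lemma}\label{L:Segment}
We have the following.
\begin{enumerate}
\item[(a)] If $r+6<P$, then $wF_{r}\succeq wF_{r+6}$. Hence $D(v)\geq D(v+6)$ whenever $v$ and $v+6$ lie in the same segment $b\geq1$.
\item[(b)] On $3\leq v<P$, the function $D$ is unimodal along each residue class modulo $6$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $j=P-3a-3$. For $r+6<P$ we have $3\leq j<P$ and $F_{r}-F_{r+6}=[3-s]T_{j}/[P]$.

\emph{(a).} We get $w(F_{r}-F_{r+6})=\frac{[2j]}{[2P]}\cdot\frac{[3-s]}{[j]}\succeq0$. For the second claim, use that $G_{b}/w\succeq0$ for $b\geq1$.

\emph{(b).} Let $W_{t}(i)=\co{[P-i]/[P]}{t}$, the number of walks of length $t-1$ from $1$ to $i$ in $\{1,\dots,P-1\}$. We obtain $W_{t+1}$ from $W_{t}$ by adding neighbors and discarding the positions $0$ and $P$. So, by induction, $W_{t}$ is log-concave without internal zeros on $i\equiv t\bmod2$. For $s=0,1,2$ the difference $D(r)-D(r+6)$ equals, respectively,
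\[
W_{N}(3a)-W_{N}(3a+6),\qquad W_{N+1}(3a+2)-W_{N+1}(3a+4),\qquad W_{N}(3a+2)-W_{N}(3a+4).
\]
Once such a difference is positive, it stays nonnegative when $a$ increases in steps of two.
\end{proof}

\subsection{Comparison of different segments}

We show that each dimension in a segment $b\geq1$ is at least either the corresponding dimension two segments later, or a dimension in segment $0$. Put
\[
\phi=\frac{\pi}{2P},\qquad\xi=2\cos\phi,\qquad\mu=2\cos2\phi,\qquad\rho=\frac{\tan\phi}{P},\qquad y=\frac{\rho N}{2}.
\]
The roots of $T_{P}$ and of $[P]$ are real, simple and symmetric about $0$, and the largest are $\xi$ and $\mu$, respectively. Thus $w=g\tilde{w}$, where $g=(1-\xi^{2}z^{2})^{-1}$ and $\tilde{w}$ is $z^{P}$ times a product of geometric series in $z^{2}$ with smaller positive ratios. For $x=2\cos\theta$ we have
\begin{equation}\label{E:Tilde}
\tilde{w}=\frac{\sin(\phi-\theta)}{\sin(P(\phi-\theta))}\cdot\frac{\sin(\phi+\theta)}{2\cos^{2}\theta},
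\end{equation}
so $\tilde{w}$ takes the value $\rho$ at $x=\xi$. In the same way, $1/[P]$ is $(1-\mu^{2}z^{2})^{-1}$ times a nonnegative series with value $2/(\mu[P]'(\mu))$ at $x=\mu$. Therefore
\begin{equation}\label{E:Upper}
\co{1/[P]}{j}\leq\tfrac{4}{P}\sin^{2}(2\phi)\,\mu^{j-1},
\end{equation}
with asymptotic equality as $j\to\infty$ through $j\equiv P-1\bmod2$.

\begin{Lemma}\label{L:Early}
Let $v$ lie in segment $b\geq1$. If $5y^{2}\leq(b+1)(b+2)$, then $D(v+2P)\leq D(v)$.
\end{Lemma}

\begin{proof}
Let $j\geq1$. We have $\co{g^{j}}{2i}=\binom{i+j-1}{j-1}\xi^{2i}$. The series $\tilde{w}^{2}$ is even, divisible by $z^{4}$, and has value $\rho^{2}$ at $x=\xi$. Hence, for $2i\leq N$,
\[
\co{g^{j+2}\tilde{w}^{2}}{2i}\leq\rho^{2}\binom{i+j-1}{j+1}\xi^{2i}=\frac{\rho^{2}i(i-1)}{j(j+1)}\co{g^{j}}{2i}\leq\frac{y^{2}}{j(j+1)}\co{g^{j}}{2i}.
\]
Multiplying by $\Psi\tilde{w}^{j}$, for any power series $\Psi\succeq0$, gives
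\[
\co{\Psi w^{j+2}}{N}\leq\frac{y^{2}}{j(j+1)}\co{\Psi w^{j}}{N}.
\]
By Lemma~\ref{L:G} we may take $\Psi=F_{v}/w^{b}$, and we obtain
\[
D(v+2P)\leq D(v)\,\frac{y^{2}}{b(b+1)}\sum_{j\geq0}\Big(\frac{4y^{2}}{(b+2)(b+3)}\Big)^{j}\leq D(v)\,\frac{(b+2)(b+3)}{b(b+11)}\leq D(v).\qedhere
\]
\end{proof}

\begin{Lemma}\label{L:Late}
Let $v\equiv N\bmod2$ lie in segment $b\geq1$. If $5y^{2}>(b+1)(b+2)$, then $D(v)\geq\max\{D(P-1),D(P-2)\}$.
\end{Lemma}

\begin{proof}
\emph{Reduction to one series.} By Lemmas~\ref{L:G} and~\ref{L:Segment}(a), $D(v)\geq\co{w^{b}F_{r'}}{N}$, where $r'\equiv r\bmod6$ and $P-6\leq r'<P$. Here $F_{r'}$ is $[3-s]/[P]$ or $T_{3}[3-s]/[P]$.

We have $(x^{2}-\xi^{2})w=x^{2}\tilde{w}\succeq0$ and $\xi^{2}\geq2+\sqrt{3}>3.7$. Since $[3]=x^{2}-1$ and $T_{3}=x(x^{2}-3)$, this gives $x^{2}w\succeq w$, $[3]w\succeq w$ and $T_{3}w\succeq0.7xw$. Consequently
\[
D(v)\geq0.7\,\co{w^{b}/[P]}{N'},
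\]
where $N'\in\{N,N+1\}$ has the parity of the exponents occurring in $w^{b}/[P]$.

\emph{A mean value.} Write $w^{b}/[P]=g^{b}U$ with $U=\tilde{w}^{b}/[P]\succeq0$. This series converges at $x=\xi$, with value $U(\xi)=\rho^{b}\sin\phi$. Let $Y$ be a random variable with $\Pr(Y=j)=\co{U}{j}\xi^{-j}/U(\xi)$. Its mean is the value of $-xU'/U=\cot\theta\,\frac{d}{d\theta}\log U$ at $\theta=\phi$. The first factor in \eqref{E:Tilde} is even in $\phi-\theta$, so
\[
\mathbb{E}Y=\cot^{2}\phi+b\cot\phi\,(\cot2\phi+2\tan\phi)=\cot^{2}\phi+\tfrac{b}{2}(\cot^{2}\phi+3).
\]
As $P\geq6$, we have $\cot^{2}\phi>13.9$, and so $2\mathbb{E}Y\leq(2+1.22b)\cot^{2}\phi$. The hypothesis implies $y>(b+1.44)/\sqrt{5}$. Using $P\geq\frac{\pi}{2}\cot\phi$ we get
\[
N=2Py\cot\phi\geq\pi y\cot^{2}\phi>1.4(b+1.44)\cot^{2}\phi>2\mathbb{E}Y.
\]

\emph{Jensen's inequality.} The integer $I=(N'-Y)/2$ satisfies $I\leq N'/2$ and $\mathbb{E}I\geq N'/4$. If $I\geq0$, then $\binom{I+b-1}{b-1}\geq\frac{2I^{b}}{N'(b-1)!}$. Convexity of $\max\{I,0\}^{b}$ now yields
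\[
\co{g^{b}U}{N'}=\xi^{N'}U(\xi)\,\mathbb{E}\Big[\tbinom{I+b-1}{b-1};\,I\geq0\Big]\geq\xi^{N'}\rho^{b}\sin\phi\,\frac{(N'/4)^{b-1}}{2(b-1)!}\geq\xi^{N}\rho\sin\phi\,\frac{(y/2)^{b-1}}{2(b-1)!}.
\]
Since $y/2>b/5$ and $(b-1)!\leq b^{b-1}$, we conclude that $D(v)\geq0.35\cdot5^{1-b}\xi^{N}\rho\sin\phi$.

\emph{Comparison.} We have $F_{P-1}=1/[P]$ and $F_{P-2}=x/[P]$. By \eqref{E:Upper}, both $D(P-1)$ and $D(P-2)$ are at most $16\mu^{N}\rho\sin\phi$. Moreover, $\log(\xi/\mu)=\int_{\phi}^{2\phi}\tan\theta\,d\theta\geq\frac{3}{2}\phi\tan\phi$. Hence
\[
(\xi/\mu)^{N}\geq e^{3\pi y/2}>e^{2.1(b+1.44)}>160\cdot8^{b-1}.
\]
The lemma follows because $0.35\cdot160>16$.
\end{proof}

\subsection{The gap of the Temperley--Lieb monoid}

We can now locate the minimum. Let $\Lambda^{\circ}$ consist of
\begin{itemize}
\item the three smallest labels,
\item the three largest labels in segment $0$,
\item the three largest labels in each segment $b\geq\lfloor(k+1)/3p\rfloor-2$.
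\end{itemize}
If a segment has fewer than three labels, we take all of them. The set $\Lambda^{\circ}$ has at most fifteen elements. In characteristic zero there is only segment $0$, and it has at most six.

\begin{Theorem}\label{T:Exact}
For every field, every $n\geq6$ and every $3\leq k\leq n-2$ with $k\equiv n\bmod2$,
\[
\gap_{\K}(\TL_{n}^{\leq k})=\min_{l\in\Lambda^{\circ}}\co{F_{l+1}}{n+1}.
\]
\end{Theorem}

\begin{proof}
By Proposition~\ref{P:Min}, the gap is $D(v)$ for some label $v-1$. Suppose that $P\leq v\leq k+1-2P$. By Lemmas~\ref{L:Early} and~\ref{L:Late} we can replace $v$, without increasing $D(v)$, either by $v+2P$ or by the one of $P-1$ and $P-2$ that has the parity of $N$. Repeating this, we reach $v<P$ or $v>k+1-2P$.

If $v<P$, then Lemma~\ref{L:Segment}(b) moves $v$ to an end of its residue class modulo $6$ among the labels of segment $0$. Otherwise $v$ lies in one of the last three segments, and Lemma~\ref{L:Segment}(a) moves it to one of the three largest labels there.
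\end{proof}

For the asymptotics put $\beta_{p}(n)=(2\cos\frac{\pi}{3p})^{n}$ for primes $p$, and $\beta_{\infty}(n)=2^{n}n^{-3/2}$. Let $\mathrm{H}$ be the binary entropy function, and define $\kappa_{p}\in(0,1)$ by $2^{\mathrm{H}((1-\kappa_{p})/2)}=2\cos\frac{\pi}{3p}$. For example, $\kappa_{2}=0.523\ldots$.

\begin{Theorem}\label{T:Growth}
We have the following.
\begin{enumerate}
\item[(a)] $\gap_{\K}(\mS)\in\Theta(\min\{\beta_{p}(n),\sigma_{k}\})$, with constants that depend only on $p$. Moreover, $\gap_{\ast}(\mS)\in\Theta(\min\{3^{n/2},\sigma_{k}\})$, with absolute constants.
\item[(b)] Fix an odd prime $p$ and $\kappa<\kappa_{p}$. For large $n$ and $3p-2\leq k\leq\kappa n$, the gap is $d_{4}=c_{p}(n/2)-1$ if $n$ is even, and $d_{3p-2}=\co{1/[3p]}{n+1}$ if $n$ is odd. In both cases it is asymptotic to $\frac{4}{3p}\sin^{2}(\frac{\pi}{3p})\,\beta_{p}(n)$.
\item[(c)] Fix $\kappa<\kappa_{2}$. For large $n$ and $3\leq k\leq\kappa n$,
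\[
\gap_{\ast}(\mS)=\gap_{\mathbb{F}_{2}}(\mS)=\tfrac{1}{2}\big(3^{\lceil n/2\rceil-1}-1\big).
\]
\item[(d)] Let $p=\infty$. For large $n$ and $7\leq k\leq\sqrt{n\log n}$, the gap is $Ca(\frac{n}{2})-1$ if $n$ is even, and $\frac{n-7}{n+5}Ca(\frac{n+1}{2})+1$ if $n$ is odd.
\end{enumerate}
\end{Theorem}

\begin{proof}
With $v=l+1$ we have
\begin{equation}\label{E:Ratio}
\frac{\sigma_{l+2}}{\sigma_{l}}=\frac{v+2}{v}\cdot\frac{N-v}{N+v+2}=1-\frac{2(v^{2}+2v-N)}{v(N+v+2)}.
\end{equation}
This ratio decreases with $l$, so $\sigma_{l}$ is unimodal.

\emph{Characteristic zero.} Write $l+1=3a+s$. From $F_{l+1}\succeq z^{s}F_{3a}$ we get $d_{l}\geq\sigma_{l-s}(n-s)$. Since $\sigma_{l-1}(n-1)/\sigma_{l}(n)\geq\frac{l}{2(l+1)}$, every label satisfies $\sigma_{l}/7\leq d_{l}\leq\sigma_{l}$. The least $\sigma_{l}$ over all labels is $\min\{\sigma_{2+\epsilon},\sigma_{k}\}$, and $\sigma_{2+\epsilon}\in\Theta(2^{n}n^{-3/2})$. This proves (a) for $p=\infty$.

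For (d) put $C=Ca(\lceil n/2\rceil)=\sigma_{\epsilon}$. The decomposition numbers and \eqref{E:Ratio} give
\begin{align*}
n\text{ even}:&\quad d_{2}=\sigma_{2}\sim3C,\qquad d_{4}=C-1,\qquad d_{6}=\sigma_{4}-d_{4}\sim4C,\\
n\text{ odd}:&\quad d_{3}=C-1,\qquad d_{5}=\sigma_{5}\sim3C,\qquad d_{7}=\sigma_{3}-d_{3}=\tfrac{n-7}{n+5}C+1.
\end{align*}
So for large $n$ the least of these is $d_{4}$, respectively $d_{7}$. For $l=\sqrt{n\log n}+O(1)$, Stirling's formula gives $\sigma_{l}\in\Theta(le^{-l^{2}/2n}C)=\Theta(C\sqrt{\log n})$. Applying Theorem~\ref{T:Exact} to the largest allowed $k$ shows that no other label gives a smaller dimension.

\emph{Characteristic $p$, small labels.} For $3\leq v=3a+s<P$, the product $[P]F_{v}$ is a polynomial. Evaluating it at $\mu$ and using \eqref{E:Upper}, we find
\begin{equation}\label{E:First}
D(v)\sim\frac{\sin(\pi a/p)}{\sin(\pi/p)}\,[3-s](\mu)\cdot\tfrac{4}{P}\sin^{2}(\tfrac{\pi}{P})\,\mu^{n}.
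\end{equation}
The factor before the dot is at least $1$, with equality exactly for $v\in\{5,P-1\}$.

\emph{Characteristic $p$, other labels.} Let $\nu=2\cos\frac{\pi}{P+1}>\mu$, and fix $\eta>0$ with $\nu^{1-\eta}>\mu$. For $P\leq v\leq\eta N$, Lemma~\ref{L:Universal} gives
\[
F_{v}\succeq\frac{[P+1]}{[v+1]}\cdot\frac{1}{[P+1]}\succeq\frac{z^{v}}{1-\nu^{2}z^{2}}.
\]
Thus $D(v)\geq\nu^{(1-\eta)N}$, which is exponentially larger than $\mu^{n}$. For $\eta N\leq v\leq k+1$ and large $n$, the same lemma and \eqref{E:Ratio} give $D(v)\geq\frac{\eta}{2}\sigma_{v-1}\geq\frac{\eta}{2}\sigma_{k}$. Together with \eqref{E:First} and $d_{k}\leq\sigma_{k}$, this proves (a) for primes.

If $k\leq\kappa n$, then the last bound is also exponentially larger than $\mu^{n}$, by Stirling's formula. So the minimum is attained in segment $0$. For odd $p$, exactly one of $5$ and $P-1$ has the parity of $N$, and (b) follows from \eqref{E:First}. For $p=2$ the minimum is $d_{m}$, which is given by \eqref{E:Small}.

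\emph{All fields.} The estimates made for $p=2$ and $v\geq6$ use only Lemma~\ref{L:Universal}, so they hold over every field. For $3\leq v\leq5$ the series $F_{v}$ increases with $p$. This proves (c) and the second half of (a).
\end{proof}

\begin{Remark}
By (a), the ranges in (b), (c) and (d) are sharp. The formulas fail for large $n$ if $k\geq\kappa n$ with $\kappa>\kappa_{p}$, respectively if $k\geq c\sqrt{n\log n}$ with $c>1$.
\end{Remark}

\section{Faithfulness}

\subsection{A criterion}

For $\TL_{n}$ the next lemma also follows from the classification of congruences in \cite[Theorem 9.1]{EMRT}. Minimal congruences are used in the same way in \cite{CEM}.

\begin{Lemma}\label{L:Criterion}
An $\mS$-representation is faithful if and only if $\Omega$, $\Omega^{\ast}$ and, for even $n$, also $e_{2}-e_{0}$ act by nonzero operators.
\end{Lemma}

\begin{proof}
Each of these is a difference of two distinct elements of $\mS$, so the condition is necessary.

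For the converse, let $\alpha\neq\beta$ be crossingless matchings of $2j\geq6$ points on a circle. Call a pair of neighboring points \emph{good} if closing it off with an arc leaves $\alpha$ and $\beta$ distinct. We claim that there are at least three good pairs.

Let $Z$ be the set of points that have different partners in $\alpha$ and $\beta$. Suppose that closing some pair turns both into the same matching $\gamma$. The pair lies in $Z$, since otherwise $\alpha=\beta$. Each of $\alpha$ and $\beta$ contains all arcs of $\gamma$ except at most one. So $|Z|\leq6$, and $|Z|\leq4$ if the pair is an arc of $\alpha$ or $\beta$. If $|Z|\leq2j-2$, then at most $2j-3$ of the $2j$ pairs lie in $Z$, and the claim follows. Otherwise $|Z|=2j=6$. Then $\alpha$ and $\beta$ share no arc, and each has at least two arcs joining neighbors. These four pairs are good.

At most two pairs join the top of a diagram to its bottom or wrap around its side. So two distinct elements of $\mS$ can be kept distinct while we add caps on top and cups below, until four points remain. The difference is then that of the two diagrams $i\to4-i$ for some $i\equiv n\bmod 2$. Composing with $\iota_{4-i}$ and $\iota_{i}^{\ast}$ gives $\pm\Omega$, $\pm\Omega^{\ast}$ or $\pm(e_{2}-e_{0})$. The diagrams by which we multiplied have at most $m$ through strands, so they lie in $\mS$. Hence, if the two elements act equally, then one of the three differences acts as zero.
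\end{proof}

\subsection{Lower and upper bounds}

Put $f_{n}=2d_{m}+1$ for odd $n$, and $f_{n}=2d_{m}+1+d_{2}$ for even $n$.

\begin{Lemma}\label{L:Bounds}
We have $f_{n}\leq\faith_{\K}(\mS)\leq f_{n}+1$. A faithful representation of dimension $f_{n}$ has composition factors $L_{m}$, $L_{m}$, $L_{\epsilon}$ and, for even $n$, $L_{2}$.
\end{Lemma}

\begin{proof}
\emph{Lower bound.} Let $M$ be faithful. Then $L_{m}$ occurs at least twice by Lemma~\ref{L:Twice}. The multiplicity of $L_{\epsilon}$ is $\dim e_{\epsilon}M$, which is positive because $\Omega=\Omega e_{\epsilon}$. For even $n$ the multiplicity of $L_{2}$ is $\dim(e_{2}-e_{0})M>0$.

\emph{Upper bound.} Let $R'=\{u\in R\mid e_{m}\K\mS u=0\}$. Since $e_{m}R=\K\iota_{m}\omega$, Lemma~\ref{L:Generate} shows that every $u\in R\setminus R'$ generates $R$. So $R/R'$ is simple. It is killed by $e_{m-2}$ but not by $e_{m}$, and hence it is $L_{m}$. Thus $Q=\Delta_{\epsilon}/R'$ has dimension $d_{m}+1$, and $\Omega\iota_{\epsilon}=\iota_{m}\omega$ is nonzero in $Q$. On the dual $Q^{\ast}$, with the action twisted by $\ast$, the element $\Omega^{\ast}$ is nonzero. By Lemma~\ref{L:Criterion} the sum $Q\oplus Q^{\ast}$, with $L_{2}$ added for even $n$, is faithful.
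\end{proof}

Which of the two values occurs depends on whether $2$ vanishes in $\K$.

\begin{Lemma}\label{L:Two}
If $p=2$, then $\faith_{\K}(\mS)=f_{n}$.
\end{Lemma}

\begin{proof}
We use the three-state Potts model \cite{TL}. Let $j=\lceil n/2\rceil$, and let $V$ be the space of functions $(\mathbb{Z}/3\mathbb{Z})^{j}\to\K$ that are invariant under simultaneous translation of all coordinates. Let $u_{2i-1}$ act by summing over the $i$th coordinate. Let $u_{2i}$ act by multiplication with the indicator function of $x_{i}=x_{i+1}$. Since $3=1$ in $\K$, the relations $u_{i}^{2}=u_{i}$, $u_{i}u_{i\pm1}u_{i}=u_{i}$ and $u_{i}u_{i'}=u_{i'}u_{i}$ for $|i-i'|>1$ hold. So $V$ is a $\TL_{n}$-representation, of dimension $3^{j-1}=2d_{m}+1$ by \eqref{E:Small}.

Let $\alpha=u_{1}u_{3}\cdots$ be the product of all odd generators of $\TL_{n}$. It has $\epsilon$ through strands and fixes the constant function $1$, whereas $u_{2}\alpha$ does not fix it. By Lemma~\ref{L:Generate}, $\Omega$ is nonzero on $V$. The generators are selfadjoint for the standard bilinear form, which is nondegenerate on $V$ because all orbits have size three. So $\Omega^{\ast}$ is nonzero as well. Hence $V$, with $L_{2}$ added for even $n$, is faithful.
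\end{proof}

\begin{Lemma}\label{L:NotTwo}
If $p\neq2$, then $\faith_{\K}(\mS)=f_{n}+1$.
\end{Lemma}

\begin{proof}
Suppose that $M$ is faithful of dimension $f_{n}$. Its composition factors are listed in Lemma~\ref{L:Bounds}. In particular $e_{\epsilon}M$ is a line. The image of $\Omega^{\ast}$ is this line, and $\Omega=\Omega e_{\epsilon}$ does not kill it. So $\Omega\Omega^{\ast}$ is nonzero on $M$. We show that $2\Omega\Omega^{\ast}$ acts as zero.

\emph{Extension to $\TL_{n}$.} Let $J$ be the span of the nonunits of $\mS$, an ideal of $\K\TL_{n}$. As $\oneb$ is not a composition factor of $M$, the algebra $\K\mS$ and its ideal $J$ have the same image in $\mathrm{End}_{\K}(M)$. So some $\vartheta\in J$ acts as the identity. For $\alpha\in\TL_{n}$, both $\alpha\vartheta$ and $\vartheta\alpha$ act as $\vartheta\alpha\vartheta$. Letting $\alpha$ act as $\alpha\vartheta$ therefore extends $M$ to $\TL_{n}$, with the same composition factors.

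\emph{A partial trace.} Let circles temporarily have the value $x$. The Jones--Wenzl projector $\JW_{j}$ is the idempotent with identity coefficient $1$ that is killed by all $u_{i}$. It exists over any commutative ring in which all quantum binomials with upper entry $j$ are units \cite[Theorem A]{Ha}. For $j=5$ these are $1$, $[5]$ and $[5](x^{2}-2)$, which become $\pm1$ at $x=1$. So $\JW_{5}$ specializes to an idempotent of $\K\TL_{5}$.

Over $\mathbb{Q}(x)$ we have $\JW_{j+1}=\JW_{j}-\frac{[j]}{[j+1]}\JW_{j}u_{j}\JW_{j}$, and closing the last strand of $\JW_{j}$ gives $\frac{[j+1]}{[j]}\JW_{j-1}$, see \cite{KL}. Closing the last $5-m$ strands of $\JW_{5}$ thus gives $\frac{T_{3}}{[m+1]}\cdot[3]\JW_{m}$. At $x=1$ we have $[2]=1$, $[3]=0$, $[4]=[5]=-1$ and $T_{3}=-2$. With $\zeta=(1-u_{1})u_{2}(1-u_{1})$, the recursion gives at $x=1$
\[
[3]\JW_{3}=-\zeta,\qquad[3]\JW_{4}=-\zeta+\zeta u_{3}\zeta=-(1-u_{1})u_{2}u_{1}u_{3}u_{2}(1-u_{1}).
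\]
In both cases $[3]\JW_{m}$ specializes to $-\omega\omega^{\ast}$.

Put $m'=6+\epsilon\leq n$ and $E=\JW_{5}\otimes\id_{1+\epsilon}\in\K\TL_{m'}$. Let $\lambda\colon m\to m'$ be $\id_{m}$ followed by $1+\epsilon$ nested cups. We have shown that
\begin{equation}\label{E:Trace}
\lambda^{\ast}E\lambda=-2\omega\omega^{\ast}.
\end{equation}

\emph{The contradiction.} The idempotent $E$ kills every diagram with a cup among its first five top points. The only other diagram $l\to m'$ without caps and with $l\leq m$ is $\lambda$. The coefficient of $\id_{m}$ in \eqref{E:Trace} is zero. So $E$ maps each cell representation of $\TL_{m'}$ with index $l\leq m$ into its radical. Thus $E$ kills all composition factors of $e_{m'}M$, and hence it kills $e_{m'}M$. By \eqref{E:Trace}, $2\Omega\Omega^{\ast}$ acts as zero on $M$.
\end{proof}

\subsection{The faithfulness of the Temperley--Lieb monoid}

\begin{Theorem}\label{T:Faith}
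For every field, every $n\geq6$ and every $3\leq k\leq n-2$ with $k\equiv n\bmod2$,
\[
\faith_{\K}(\TL_{n}^{\leq k})=c_{p}(\lceil n/2\rceil)+c_{p}(\lfloor n/2\rfloor+1)-\begin{cases}1&\text{if }p=2,\\0&\text{otherwise.}\end{cases}
\]
In particular, $\faith_{\ast}(\TL_{n}^{\leq k})$ is $3^{(n-1)/2}$ for odd $n$ and $2\cdot3^{n/2-1}$ for even $n$.
\end{Theorem}

\begin{proof}
Combine Lemmas~\ref{L:Two} and~\ref{L:NotTwo} with \eqref{E:Small}. The last claim holds because $c_{p}$ increases with $p$.
\end{proof}

\begin{Example}
For $\TL_{16}^{\leq8}$ the bounds of \cite{KST} in characteristic zero are $10$ for the gap and $3432$ for the faithfulness. The true values are $1260$ and $6292$. In characteristic two they are $1093$ and $4374$.
\end{Example}

\section{Partition monoids}\label{S:Partition}

\subsection{The gap of the partition monoid}

Let $\Pa_{n}^{\leq k}$ consist of the identity and all partition diagrams with at most $k$ through strands. Its planar submonoid is isomorphic to $\TL_{2n}^{\leq2k}$, see \cite[(1.5)]{HR}. The inequality below was stated as an expectation in \cite[Section 5.6]{KST}.

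\begin{Theorem}
For $2\leq k<n$ and every field we have $\gap_{\K}(\Pa_{n}^{\leq k})\geq\gap_{\K}(\TL_{2n}^{\leq2k})$. For large $n$ and $2\leq k\leq0.52n$ we have $\gap_{\ast}(\Pa_{n}^{\leq k})=\frac{1}{2}(3^{n-1}-1)$.
\end{Theorem}

\begin{proof}
\emph{Lower bound.} Suppose that all planar nonunits act on $M$ by the same operator. We show that all nonunits do. Now let $e_{j}$ have $j$ vertical strands on the left and singletons elsewhere. Every nonunit is $\gamma e_{k}\gamma'$ for nonunits $\gamma$ and $\gamma'$. So it acts as $\gamma e_{0}\gamma'=(\alpha o^{\ast})(o\beta^{\ast})$, where $\alpha,\beta\colon0\to n$ are set partitions and $o$ consists of singletons.

Let $o'$ be $o$ with the first two points joined. If $\alpha'$ arises from $\alpha$ by merging two blocks, then $\alpha=\gamma o$ and $\alpha'=\gamma o'$ for a diagram $\gamma$ with two through strands. Since $oo^{\ast}$ and $o'o^{\ast}$ act equally, so do $\alpha o^{\ast}$ and $\alpha'o^{\ast}$. Hence all $\alpha o^{\ast}$ act as $e_{0}$, and by symmetry so do all $o\beta^{\ast}$.

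\emph{Upper bound.} Since $3=1$ in $\mathbb{F}_{2}$, the partition monoid acts on the functions $\{1,2,3\}^{n}\to\mathbb{F}_{2}$ by the usual Schur--Weyl action \cite{HR}. Let $h_{\alpha}$ be the indicator function of the colorings that are constant on the blocks of $\alpha$. Then $\gamma h_{\alpha}=h_{\gamma\alpha}$, so the differences $h_{\alpha}-h_{\alpha'}$ span a subrepresentation. It is not a sum of trivial ones, because $e_{0}$ kills it while $e_{2}$ fixes $h_{o}-h_{o'}\neq0$. Its elements are invariant under permuting the colors and vanish on constant colorings. So its dimension is at most $(3^{n}-3)/6$, which matches Theorem~\ref{T:Growth}(c).
\end{proof}

\begin{Conclusion}
For $k\leq0.52n$ the truncated Temperley--Lieb and partition monoids have exponentially large representation gap over all fields at once. For the Temperley--Lieb monoids, however, characteristic zero overstates it by an exponential factor: the rate that an attacker faces is $\sqrt{3}$ and not $2$.
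\end{Conclusion}

\end{document}
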